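\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{The Cylinder Flow of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the visits of a minimal translation of the $d$-dimensional torus, $d\geq 2$, to a smooth convex
body of positive curvature. We prove that Oren's ergodicity criterion for the cylinder flow of an interval
holds for every such body, provided that the translation vector satisfies $\inf_q q\|q\alpha\|>0$. This
covers all minimal translations by algebraic vectors and leaves out a set of Hausdorff dimension at most
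$(d+1)/2$. With no Diophantine condition, we show that the number of visits is equidistributed modulo
every integer. For intervals this is false, by a theorem of Veech.
\end{abstract}

\section{Introduction and Main Results}

Let $\alpha\in\R^d$ be a vector such that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$.
(This is assumed throughout.) For a convex body $C\subset\R^d$ of volume $V$ and a point $x$ of
$\T^d=\R^d/\Z^d$ put
\[
  f(x):=\#\{p\in\Z^d : x-p\in C\}, \qquad f_n(x):=\sum_{0\leq j<n} f(x+j\alpha).
\]
Thus $f_n$ counts the visits of an orbit to $C$, and $f_n/n\to V$ by the Kronecker--Weyl theorem.
The \emph{discrepancy} $S_n:=f_n-nV$ is recorded by the iterates of the \emph{cylinder flow}
\[
  T(x,u):=(x+\alpha,\ u+f(x)-V).
\]
This map acts on $\T^d\times\R$, and also on $\T^d\times\Gamma$, where $\Gamma$ is the closure of $\Z+V\Z$.
It preserves Haar measure, and the basic question is whether it is ergodic.

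For $d=1$ the answer is known. After work of Schmidt~\cite{Sc78} and of Conze and Keane~\cite{CK76} on
the half circle, Oren~\cite{Or83} proved for intervals of length $0<V<1$ that $T$ is ergodic on
$\T\times\Gamma$ if and only if $V$ is rational or $1,\alpha,V$ are linearly independent over $\Q$.
These results rest on the Denjoy--Koksma inequality, which keeps $S_n$ bounded along the denominators of
$\alpha$. No such inequality is available for curved bodies in higher dimension, where $S_n$ is typically of
order $n^{(d-1)/(2d)}$~\cite{DF14}. The ergodicity of higher dimensional cylinder flows is among the open
problems discussed by Dolgopyat and Fayad in their survey~\cite{DF15}. Chevallier and Conze~\cite{CC25}
have established it for certain discontinuous cocycles over $\T^2$, under Diophantine conditions on $\alpha$
and on the discontinuities. We are not aware of a published result that covers a disc.

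From now on $d\geq 2$, and $C$ is an \emph{oval}, by which we mean a compact convex body whose boundary is of
class $C^2$ and has positive principal curvatures. We write $\|y\|$ for the Euclidean distance from $y$ to the
nearest integer point. Our main result extends Oren's criterion to all ovals at once, under the explicit condition
\begin{equation}\label{eq:dioph}
  \inf_{q\geq 1}\, q\,\|q\alpha\|>0.
\end{equation}

\begin{theorem}\label{thm:ergodic}
  Let $C$ be an oval, and let $\alpha$ satisfy \eqref{eq:dioph}. Then every measurable $T$-invariant function
  $\Psi$ on $\T^d\times\R$ satisfies $\Psi(x,u+1)=\Psi(x,u)$ almost everywhere. The map $T$ is ergodic on
  $\T^d\times\Gamma$ if and only if $V$ is rational or $1,\alpha_1,\dots,\alpha_d,V$ are linearly independent
  over $\Q$.
\end{theorem}

For $d\geq 2$ condition \eqref{eq:dioph} is mild. A vector that violates it lies within $q^{-2}$ of infinitely
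many points $p/q$, so these vectors form a set of Hausdorff dimension at most $(d+1)/2$. The condition holds
as soon as one coordinate of $\alpha$ is badly approximable. It also holds whenever $\alpha$ has algebraic
coordinates, since then $\inf_q q^{1/d+\varepsilon}\|q\alpha\|>0$ for every $\varepsilon>0$ by a theorem of
W.~M.~Schmidt~\cite{Sc70}.

\begin{example}
  Let $\alpha=(\sqrt2,\sqrt3)$, and let $C$ be a disc of radius $1/4$. Since $\sqrt2$ is badly approximable and
  $V=\pi/16$ is transcendental, $T$ is ergodic on $\T^2\times\R$.
\end{example}

Our second result needs no Diophantine condition. Veech~\cite{Ve69} showed for $d=1$ that the set
$\{n : f_n(0)\text{ is even}\}$ has a natural density for every interval if and only if $\alpha$ is badly
approximable. For ovals there are no exceptions.

\begin{theorem}\label{thm:mod}
  Let $C$ be an oval. For every $x\in\T^d$ and all integers $m\geq 1$ and $a$, the set
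  $\{n\geq 0 : f_n(x)\equiv a \pmod m\}$ has natural density $1/m$.
\end{theorem}

As in the one-dimensional papers just cited, we move $x$ slightly so that a single point of its orbit crosses
the boundary of $C$. This changes $S_n(x)$ by one. For Theorem~\ref{thm:ergodic} it has to be done at a time $n$ at
which $S_n(x)$ is bounded, and this time now depends on $x$. In section~\ref{se:returns} we show, for every $\alpha$,
that there are many scales $N$ at which such a time $n\asymp N$ exists for a fixed proportion of all $x$. This
replaces the Denjoy--Koksma inequality.

Section~\ref{se:short} describes the fine structure of a piece of orbit, and section~\ref{se:cross} combines it with
the curvature of $C$ to isolate a single crossing. The two theorems are proved in sections~\ref{se:ergodic}
and~\ref{se:mod}.

We do not know whether \eqref{eq:dioph} can be dropped from Theorem~\ref{thm:ergodic}. The conclusion explains the
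obstacle.

\section{Returns of the Discrepancy}\label{se:returns}

Notation: Lebesgue measure is denoted by $\meas$. We write $A\ll B$ for $A=\mathrm{O}(B)$, and $A\asymp B$ if also
$B\ll A$. Implied constants may depend on $d$ and $C$. We put $\varphi:=f-V$, and
$S_n(x):=-S_{-n}(x+n\alpha)$ for $n<0$. The \emph{upper Banach density} of a set $\mathcal{L}$ of integers is
$\lim_{m\to\infty}\max_a m^{-1}\#(\mathcal{L}\cap[a,a+m))$.

This section is devoted to the following statement. It provides returns of the discrepancy whose end points avoid
any given small set.

\begin{proposition}\label{pr:returns}
  There are a number $c>0$ and a set $\mathcal{L}$ of natural numbers, of positive upper Banach density, with the
  following property. Let $\ell\in\mathcal{L}$, and let $E\subseteq\T^d$ have measure at most $c$. Then for all $x$
  in a set of measure at least $c$ there is an integer $n$ with
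  \[
    2^\ell<|n|\leq 2^{\ell+1}, \qquad |S_n(x)|<1 \qquad\text{and}\qquad x+n\alpha\notin E.
  \]
\end{proposition}

Let $\Omega:=\T^d\times[0,1)$, and let $\bar T$ be the measure preserving map of $\Omega$ obtained from $T$ by reducing
$u$ modulo one. For $\omega=(x,u)\in\Omega$ we call $\lfloor u+S_n(x)\rfloor$ the \emph{level} at time $n$, and define
\[
  Z(\omega):=\{n\in\Z : \lfloor u+S_n(x)\rfloor=0\}, \qquad L_N(\omega):=\#\bigl(Z(\omega)\cap[-N,N]\bigr).
\]
Then $0\in Z(\omega)$, and $n+Z(\bar T^n\omega)$ is the set of times that have the same level as $n$. For
$n\in Z(\omega)$ we have $|S_n(x)|<1$. We begin with a mass transport estimate.

\begin{lemma}\label{le:transport}
  For every $N\geq1$ and every measurable $E\subseteq\Omega$,
  \[
    \int_\Omega \frac{\#\{n\in Z(\omega) : |n|\leq 2N,\ \bar T^n\omega\in E\}}{L_N(\omega)}\,\mathrm{d}\omega
    \leq 4\meas(E).
  \]
  In particular, $\int L_{2N}/L_N\leq 4$.
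\end{lemma}
\begin{proof}
  We have $n\in Z(\omega)$ if and only if $-n\in Z(\bar T^n\omega)$. Hence the integral equals
  \[
    \int_E\ \sum_{n\in Z(\omega),\,|n|\leq 2N}\frac{1}{L_N(\bar T^n\omega)}\,\mathrm{d}\omega.
  \]
  Cover $[-2N,2N]$ by four intervals of length $N$. If $J$ is one of them and $n\in Z(\omega)\cap J$, then
  $L_N(\bar T^n\omega)\geq\#(Z(\omega)\cap J)$. So each interval contributes at most one to the sum.
\end{proof}

A walk with a small range must revisit its levels, as in Atkinson's recurrence theorem~\cite{At76}. We follow this
effect scale by scale, in the manner of local entropy averages~\cite{HS12}. The convergence $S_n/n\to0$ may be
very slow, but most of the progress is made in a bounded number of short stretches of scales.

\begin{lemma}\label{le:growth}
  There is $c_1\in(0,1]$ such that the set
  \[
    \mathcal{L}:=\Bigl\{\ell\geq0 : \int_\Omega\log\bigl(L_{2^{\ell+1}}/L_{2^\ell}\bigr)\geq c_1\Bigr\}
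  \]
  has positive upper Banach density.
\end{lemma}
\begin{proof}
  Let $R$ be large, and put $\delta:=R^{-1/3}$. In this proof $k$ runs through the vectors in $\Z^d$ with
  $0<|k|\leq R$, and $\theta_k:=\|k\cdot\alpha\|>0$.

  Choose $k_1,\dots,k_d$ successively so that $k_i$ minimizes $\theta_k$ among the $k$ outside the span of
  $k_1,\dots,k_{i-1}$. Put $M_0:=1$ and $M_i:=1/\theta_{k_i}$. Given $k$, let $i$ be minimal such that $k$ lies in the span
  of $k_1,\dots,k_i$. Then $\theta_k\geq\theta_{k_i}$. By Cramer's rule, $Dk=D_1k_1+\dots+D_ik_i$ with integers
  $D\geq1$ and $D_1,\dots,D_i$, all of size $\mathrm{O}(R^d)$. Either $\theta_k>1/(2D)$, or
  \[
    \theta_k\leq D\theta_k=\|Dk\cdot\alpha\|\ll R^d\theta_{k_i}.
  \]
  Thus every $1/\theta_k$ is within a factor $R^{d+1}$ of one of $M_0,\dots,M_d$. Define
  \[
    \mathcal{A}:=\bigcup_{i=0}^d\,[M_iR^{-2d-3},\,M_iR^{2d+3}].
  \]
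  The set $[1,\infty)\setminus\mathcal{A}$ has at most $d+1$ components, which we call \emph{gaps}. For a gap $G$ let
  $G^+$ be the interval from $R^{-1}\inf G$ to $\sup G$. Each $k$ satisfies either $y\theta_k\leq R^{-d-1}$ for all
  $y\in G^+$, or $y\theta_k\geq R^{d+1}$ for all $y\in G^+$. Let $\psi_G$ be the sum of the terms of the Fourier series of
  $\varphi$ that belong to the $k$ of the first kind. For the unbounded gap, $\psi_G=0$.

  Let $\varphi_R$ be the sum of the terms belonging to all our $k$. If $|n|\in G^+$, the average of
  $\exp(2\pi\mathrm{i}jk\cdot\alpha)$ over $0\leq j<n$ (over $n\leq j<0$ if $n$ is negative) is $1+\mathrm{O}(R^{-d-1})$
  for $k$ of the first kind and $\mathrm{O}(R^{-d-1})$ for $k$ of the second kind. The corresponding ergodic average of
  $\varphi_R$ is therefore $\psi_G+\mathrm{O}(1/R)$.

  The function $\varphi$ is bounded, has mean zero, and satisfies
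  \begin{equation}\label{eq:bv}
    \int_{\T^d}|\varphi(x+y)-\varphi(x)|\,\mathrm{d}x\ll|y|.
  \end{equation}
  The same bound holds for the square of the integrand. Averaging it over $|y|\leq1/R$ and applying Parseval's
  identity gives $\int|\varphi-\varphi_R|^2\ll1/R$. By the maximal ergodic theorem in $L^2$, all forward and backward
  ergodic averages of $\varphi-\varphi_R$ are at most $\delta$ in modulus, outside a set $X_0$ of measure
  $\mathrm{O}(\delta)$. We obtain
  \begin{equation}\label{eq:drift}
    |S_n(x)-n\psi_G(x)|\leq2\delta|n|, \qquad x\notin X_0,\quad |n|\in G^+.
  \end{equation}

  Let $\omega=(x,u)$ with $x\notin X_0$. Let $G$ be the first gap with $|\psi_G(x)|\leq3\delta$, and let $N$ be the
  largest power of two not exceeding $\inf G$. If $|n|$ lies in an earlier gap, then $|S_n(x)|>\delta|n|>1$ by
  \eqref{eq:drift}. Hence
  \begin{equation}\label{eq:active}
    n\in Z(\omega)\ \text{ and }\ 0<|n|\leq N \quad\Longrightarrow\quad |n|\in\mathcal{A}.
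  \end{equation}
  Using \eqref{eq:drift} for $\delta N\leq|n|\leq N$ and the trivial bound for smaller $|n|$, we also find a constant
  $c_2$ with
  \begin{equation}\label{eq:range}
    \max_{|n|\leq N}|S_n(x)|\leq c_2\delta N.
  \end{equation}

  There are at most $d+1$ possible values of $N$, and they satisfy $\delta N\geq1$. Fix one, and let $F$ be the set of all
  $\omega\in\Omega$ that satisfy \eqref{eq:range} and $L_N(\omega)\leq\delta^{-1/2}$. For any $\omega$, the times
  $0\leq n<N$ with $\bar T^n\omega\in F$ occupy $\mathrm{O}(\delta N)$ levels, and at most $\delta^{-1/2}$ of them share
  a level. Integrating their number gives $\meas(F)\ll\delta^{1/2}$.

  Consequently $L_N(\omega)>R^{1/6}$, with $N$ chosen as above, for all $\omega$ outside a set of measure
  $\mathrm{O}(\delta^{1/2})$. Let $A$ be the set of $\ell\geq0$ for which $(2^\ell,2^{\ell+1}]$ meets $\mathcal{A}$.
  Since $L_1\leq3$ and all the logarithms are nonnegative, \eqref{eq:active} yields
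  \[
    \sum_{\ell\in A}\int_\Omega\log\bigl(L_{2^{\ell+1}}/L_{2^\ell}\bigr)\geq\tfrac17\log R.
  \]
  The set $A$ is covered by $d+1$ blocks of consecutive natural numbers, each of length $\asymp\log R$. On one of them
  the integrals have mean at least $2c_1$, where $c_1>0$ does not depend on $R$. Each integral is at most $\log4<2$, by
  Lemma~\ref{le:transport} and Jensen's inequality. So a proportion at least $c_1/2$ of this block belongs to
  $\mathcal{L}$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:returns}]
  Let $\ell\in\mathcal{L}$, $N:=2^\ell$ and $Y:=L_{2N}/L_N$. Since $\log^2Y\leq Y$ and $\int Y\leq4$, the Cauchy--Schwarz
  inequality gives
  \[
    c_1\leq\int\log Y\leq\tfrac12c_1+2\meas\{Y>1+\tfrac12c_1\}^{1/2}.
  \]
  Hence, on a set of measure at least $c_1^2/16$, there are more than $c_1L_N/2$ times $n\in Z(\omega)$ with
  $N<|n|\leq2N$. By Lemma~\ref{le:transport}, applied to $E\times[0,1)$, the part of this set on which all these times
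  satisfy $x+n\alpha\in E$ has measure at most $8\meas(E)/c_1$. We may therefore take $c:=c_1^3/256$.
\end{proof}

\section{The Short Vectors of an Orbit}\label{se:short}

We now look at the differences of $N$ consecutive points of an orbit. Put
\[
  P:=\{h\alpha-p : h\in\Z,\ |h|<N,\ p\in\Z^d\}, \qquad r=r(N):=\min_{0<h<N}\|h\alpha\|.
\]
We are going to move $x$ by distances of order $1/N$, so we want $Nr(N)$ to be large.

\begin{lemma}\label{le:scales}
  We have $\limsup_{N\to\infty}Nr(N)=\infty$. If \eqref{eq:dioph} holds, then for every $B$ the set of $\ell\geq1$ with
  $2^\ell r(2^\ell)\leq B$ has upper Banach density zero.
\end{lemma}
\begin{proof}
  Let $q_1:=1$, let $q_{i+1}$ be the least $q>q_i$ with $\|q\alpha\|<\|q_i\alpha\|$, and let $p_i\in\Z^d$ be nearest to
  $q_i\alpha$. Then $r(N)=\|q_i\alpha\|$ for $q_i<N\leq q_{i+1}$. The first assertion follows from the classical fact
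  \begin{equation}\label{eq:best}
    q_{i+1}\|q_i\alpha\|\to\infty,
  \end{equation}
  whose proof we recall. The integer vector
  \[
    w_i:=q_ip_{i+1}-q_{i+1}p_i=q_{i+1}(q_i\alpha-p_i)-q_i(q_{i+1}\alpha-p_{i+1})
  \]
  satisfies $0<|w_i|\leq2q_{i+1}\|q_i\alpha\|$. If \eqref{eq:best} fails, then $w_i$ takes some value $w$ infinitely often.
  Since $d\geq2$, there is a nonzero $k\in\Z^d$ orthogonal to $w$. For these $i$ we have
  $k\cdot p_i/q_i=k\cdot p_{i+1}/q_{i+1}$. The reduced denominator of this fraction divides $q_i$ and $q_{i+1}$, hence
  every coordinate of $w$. But fractions with bounded denominators cannot converge to the irrational number
  $k\cdot\alpha$.

  Now assume \eqref{eq:dioph}, call the infimum $\delta_0$, and put $a_\ell:=2^\ell r(2^\ell)$. Then $a_\ell\geq\delta_0$,
  so we may suppose $B\geq\delta_0$. If $a_\ell\leq B$ and $q_i<2^\ell\leq q_{i+1}$, then
  $q_{i+1}/2^\ell\geq q_{i+1}\|q_i\alpha\|/B$. For fixed $m$ and large $\ell$, \eqref{eq:best} thus shows that
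  $a_{\ell+s}=2^sa_\ell\geq2^s\delta_0$ for $0\leq s\leq m$. So among $m$ consecutive large integers $\ell$, at most
  $1+\log_2(B/\delta_0)$ satisfy $a_\ell\leq B$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

Let $n(\rho)$ be the number of $v\in P$ with $|v|\leq\rho$. The next lemma says that the short vectors of $P$ can
concentrate only along two directions.

\begin{lemma}\label{le:structure}
  For large $N$ there are unit vectors $u_1,u_2$ and numbers $r\leq\rho_2\leq\rho_3$ and $0\leq\theta\leq\rho_3$ such that
  $\rho_3\to0$ as $N\to\infty$, and the following holds.
  \begin{itemize}
    \item[(i)] Every $v\in P$ with $|v|<\rho_2$ is an integer multiple of $ru_1$.
    \item[(ii)] Every $v\in P$ with $|v|<\rho_3$ is within distance $\theta$ of the line $\R u_2$, and
      \[
        n(\rho)\ll N\rho_3\,\rho\,\min(1,\rho/\theta), \qquad \rho_2\leq\rho<\rho_3.
      \]
    \item[(iii)] We have $n(\rho)\ll N\rho^2$ for $\rho_3\leq\rho\leq1$.
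  \end{itemize}
  Here $\min(1,\rho/0)$ is read as $1$.
\end{lemma}
\begin{proof}
  The number $n(\rho)$ counts the points of the lattice
  \[
    \Lambda:=\{(h,h\alpha-p) : h\in\Z,\ p\in\Z^d\}\subset\R\times\R^d
  \]
  in the cylinder $B_\rho:=\{(h,v) : |h|\leq N-1,\ |v|\leq\rho\}$. Let $\rho_k$ be the least $\rho$ for which
  $\Lambda\cap B_\rho$ spans a space of dimension at least $k$. For large $N$ we have $\rho_1=r<1$, and (i) is clear.

  Fix $\rho>0$. The points of $\Lambda$ with $|h\alpha-p|\leq\rho$ span $\R^{d+1}$. Otherwise they would satisfy a
  nontrivial integer relation $ah+k\cdot p=0$, so that $(a+k\cdot\alpha)h$ would be bounded along infinitely many $h$,
  and $a+k\cdot\alpha=0$. This shows that $\rho_3\to0$.

  Consider a range of $\rho$ on which the span $Y$ of $\Lambda\cap B_\rho$ is constant, of dimension $k\geq2$. Write
  $Y=Y_0\oplus\R(N-1,w)$, where $Y_0\subseteq\{0\}\times\R^d$ and $w$ is orthogonal to $Y_0$. If the lattice points of a
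  symmetric convex body span the ambient space, then their number equals the volume of the body divided by the covolume
  of the lattice, up to factors depending only on the dimension~\cite[Chapter~3]{TV06}. Applied to $B_\rho\cap Y$, this
  gives
  \begin{equation}\label{eq:count}
    n(\rho)\asymp c_Y\,\rho^{k-1}\min(1,\rho/|w|)
  \end{equation}
  on our range, where $c_Y$ does not depend on $\rho$.

  For $k\geq3$, \eqref{eq:count} shows that $n(\rho)/\rho^2\ll n(\rho')/\rho'^2$ whenever $\rho\leq\rho'$ lie in the same
  range. As $n$ is monotone, this remains true if $\rho'$ is the right end point of the range. There are at most $d$
  ranges to pass through, and $n(1)\ll N$. This proves (iii).

  If $\rho_2=\rho_3$, take $\theta:=\rho_3$ and $u_2:=u_1$. Otherwise consider the range with $k=2$, let $u_2$ span $Y_0$,
  and put $\theta:=\min(|w|,\rho_3)$. The first part of (ii) is then evident. Comparing \eqref{eq:count} at $\rho$ and just
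  below $\rho_3$, we get $n(\rho)\ll n(\rho_3)(\rho/\rho_3)\min(1,\rho/\theta)$, and (iii) completes the proof.
\end{proof}

For the rest of this section and in the next one, $N$ runs through a sequence with $Nr(N)\to\infty$. Then
\[
  \epsilon_N:=\frac{1}{Nr}+\rho_3\to0.
\]
After passing to a subsequence, $u_1$ and $u_2$ converge. We fix a unit vector $\nu$ that is orthogonal to neither limit,
and a number $\kappa>0$ such that
\[
  |u_1\cdot\nu|\geq4\kappa \qquad\text{and}\qquad |u_2\cdot\nu|\geq4\kappa
\]
for large $N$. Implied constants may now depend on $\nu$ and $\kappa$ as well. We regard $\nu$ as vertical and write vectors
as $v=(a,b)$, with $a\in\nu^\perp$ and $b=v\cdot\nu$. By Lemma~\ref{le:structure}, every $v\in P$ satisfies
\begin{equation}\label{eq:steep}
  |b|\geq4\kappa|v|\quad\text{if }|v|<\rho_2, \qquad\quad |b|\geq4\kappa|v|-2\theta\quad\text{if }|v|<\rho_3.
\end{equation}
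Call $v$ \emph{flat} if $|b|\leq2\kappa|v|$.

\begin{lemma}\label{le:flat}
  For $0<\rho\leq1$ we have
  \[
    n(\rho)-1\ll N\rho\,(\rho+\epsilon_N) \qquad\text{and}\qquad
    \sum_{\substack{v\in P\text{ flat}\\ 0<|v|\leq\rho}}\frac{1}{|v|}\ll N(\rho+\epsilon_N).
  \]
\end{lemma}
\begin{proof}
  In the three ranges of Lemma~\ref{le:structure}, $n(\rho)-1$ is $\mathrm{O}(\rho/r)$, $\mathrm{O}(N\rho_3\rho)$ and
  $\mathrm{O}(N\rho^2)$, respectively. This gives the first bound.

  By \eqref{eq:steep}, a nonzero flat $v\in P$ with $|v|<\rho_3$ satisfies $\rho_2\leq|v|\leq\theta/\kappa$. There are
  $\mathrm{O}(N\rho_3s^2/\theta)$ such vectors of length at most $s$. Summing over dyadic $s\ll\theta$, we see that they
  contribute $\mathrm{O}(N\rho_3)$. In the same way, the vectors with $\rho_3\leq|v|\leq\rho$ contribute
  $\mathrm{O}(N\rho)$.
\end{proof}

In the plane we need one more estimate, because two translates of an oval that touch from the outside stay close along a
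comparatively long arc. Put $\Delta:=1+\operatorname{diam}C$.

\begin{lemma}\label{le:curve}
  Let $d=2$, and let $\zeta:\R\to\R$ have Lipschitz constant at most $\kappa$. Then for large $N$ and $0<t\leq1$,
  \[
    \sum_{\substack{v=(a,b)\in P\\ |v|\leq\Delta}}\bigl(t+|b-\zeta(a)|\bigr)^{-1/2}\ll N+(N/t)^{1/2}.
  \]
\end{lemma}
\begin{proof}
  Let $X$ be the set of all $h\alpha-p$ with $p\in\Z^2$ and $h$ in a given block of $N$ consecutive integers. Then
  $X-X\subseteq P$, so a subset of $X$ of diameter at most $\eta$ has at most $n(\eta)$ elements. The set $P$ is covered by
  two such sets, and $P+P$ by four. For $0<\eta\leq1$ consider the strip
  \[
    \Sigma_\eta:=\{(a,b) : |a|\leq\Delta+1,\ |b-\zeta(a)|\leq\eta\}.
  \]
  The difference $v$ of two of its points satisfies
  \begin{equation}\label{eq:strip}
    |v\cdot\nu|\leq\kappa|v|+2\eta.
  \end{equation}
  We claim that
  \begin{equation}\label{eq:wide}
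    \#(X\cap\Sigma_\eta)\ll N\eta, \qquad \rho_2\leq\eta\leq1.
  \end{equation}
  If $\eta\geq\rho_3$, cover the strip by $\mathrm{O}(1/\eta)$ sets of diameter $\eta$ and use
  Lemma~\ref{le:structure}(iii). If $\eta<\rho_3$, cut it into $\mathrm{O}(1/\rho_3)$ pieces of diameter less than $\rho_3$.
  By \eqref{eq:steep} and \eqref{eq:strip}, the points of $X$ in one piece have mutual distances
  $\mathrm{O}(\theta+\eta)$. Since they lie in the strip, they are covered by $\mathrm{O}(1+\theta/\eta)$ sets of diameter
  $\eta$. Lemma~\ref{le:structure}(ii) now bounds the total by a constant times
  \[
    \rho_3^{-1}(1+\theta/\eta)\,N\rho_3\,\eta\,\min(1,\eta/\theta)\leq2N\eta,
  \]
  which proves \eqref{eq:wide}.

  Now let $\eta<\rho_2$, and let $X_\eta$ consist of the points of $X\cap\Sigma_\eta$ with $|a|\leq\Delta$. Put
  $P_1:=\{v\in P : |v|<\rho_2\}$ and $n_1:=\#P_1$. Let $X'$ be a maximal subset of $X_\eta$ whose points have mutual
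  distances at least $2\rho_2$. The sums in $X'+P_1$ are distinct and lie in $(P+P)\cap\Sigma_{3\rho_2}$. Hence
  $\#X'\ll N\rho_2/n_1$ by \eqref{eq:wide}. Trivially $\#X'\ll1/\rho_2$, and so $\#X'\ll(N/n_1)^{1/2}$.

  By maximality, $X_\eta$ splits into $\mathrm{O}(\#X')$ parts of diameter less than $\rho_2$. The differences within a
  part lie in $P_1\subseteq\Z ru_1$, and they have length $\mathrm{O}(\eta)$ by \eqref{eq:steep} and \eqref{eq:strip}. Thus
  \begin{equation}\label{eq:narrow}
    \#X_\eta\ll(N/n_1)^{1/2}\bigl(1+\min(n_1,\eta/r)\bigr), \qquad \eta<\rho_2.
  \end{equation}
  Multiply \eqref{eq:wide} and \eqref{eq:narrow} by $\eta^{-1/2}$ and sum over $\eta=t,2t,4t,\dots$ up to $1$. The points
  not counted in this way contribute $\mathrm{O}(N)$. We find that the sum in the lemma is
  \[
    \ll N+(N/n_1)^{1/2}\bigl(t^{-1/2}+(n_1/r)^{1/2}\bigr).
  \]
  Since $n_1\geq1$ and $r\geq1/N$, this is the desired bound.
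\end{proof}

\section{Isolated Crossings of the Boundary}\label{se:cross}

We keep the sequence of $N$ and the direction $\nu$ from the preceding section. Our aim is to show that, for most $x$, a
small vertical movement brings exactly one point of the orbit into $C$.

\begin{proposition}\label{pr:cross}
  For every $\varepsilon>0$ there are positive integers $K$ and $I$ with the following property. Put
  \[
    x_i:=x+\frac{iK}{IN}\,\nu, \qquad 0\leq i\leq I.
  \]
  If $N$ is large, then for all $x$ outside a set of measure at most $\varepsilon$ there are integers $0\leq i<I$ and
  $0\leq j<N/4$ such that
  \[
    f(x_{i+1}+j'\alpha)-f(x_i+j'\alpha)=
    \begin{cases}
      1 & j'=j, \\
      0 & 0<|j'-j|<N.
    \end{cases}
  \]
\end{proposition}

Let $D\subset\nu^\perp$ be the projection of $C$. The boundary of $C$ is the union of the graphs of a convex function
$g_-$ and a concave function $g_+$, both continuous on $D$. Since the curvatures are positive, there is $c_0>0$ such that
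the Hessians of $g_-$ and $-g_+$ are at least $c_0$ times the identity in the interior of $D$.

Let $z_-$ be the minimum point of $g_-$ and $z_+$ the maximum point of $g_+$. Choose $\sigma_1>0$ so that
$|\nabla g_+|\leq\kappa$ on the ball of radius $2\sigma_1$ about $z_+$. Then choose $0<\sigma\leq\min(1,\sigma_1/2)$ so that
\[
  |\nabla g_-|\leq\min(\kappa,\,c_0\sigma_1/4)
\]
on the ball of radius $2\sigma$ about $z_-$. Both balls are to lie in the interior of $D$. Let $U$ be the closed ball of
radius $\sigma$ about $z_-$. For $v=(a,b)$ and $0<t\leq1$ define
\[
  A^\pm_t(v):=\meas\{z\in U : z+a\in D,\ |g_-(z)+b-g_\pm(z+a)|\leq t\}.
\]
These numbers measure how much of the bottom of $C$ comes close to the boundary of $C$ after translation by $v$. They vanish
for $|v|>\Delta$.

\begin{lemma}\label{le:overlap}
  Let $N$ be large, $0<\rho\leq\sigma$ and $0<t\leq\kappa\rho$. Then
  \begin{equation}\label{eq:near}
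    \sum_{v\in P,\ 0<|v|\leq\rho}A^-_t(v)\ll Nt\,(\rho+\epsilon_N)
  \end{equation}
  and
  \begin{equation}\label{eq:all}
    \sum_{v\in P,\ v\neq0}A^-_t(v)+\sum_{v\in P}A^+_t(v)\ll Nt+(Nt)^{1/2}.
  \end{equation}
\end{lemma}

We first use the lemma, and prove it at the end of the section.

\begin{proof}[Proof of Proposition~\ref{pr:cross}]
  Represent $x$ by a point of $[0,1)^d$. A \emph{crossing} of $x$ is a triple $(j,p,s)\in\Z\times\Z^d\times\R$ with
  \[
    x+j\alpha-p+s\nu\in\partial C.
  \]
  We call it \emph{marked} if $0\leq j<N/4$, $0\leq s\leq K/N$, and this boundary point is $(z,g_-(z))$ for some $z\in U$.

  We first show that most $x$ have a marked crossing. Put $t:=K/N$ and $J:=\lceil N/4\rceil$. Fix a continuous function
  $\chi:\nu^\perp\to[0,1]$ with support in $U$ and integral $c_\chi>0$. Let $W(z,y):=\chi(z)$ if $z\in U$ and
  $g_-(z)-t\leq y\leq g_-(z)$, and $W(z,y):=0$ otherwise. The function
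  \[
    \Xi(x):=\sum_{0\leq j<J}\ \sum_{p\in\Z^d}W(x+j\alpha-p)
  \]
  vanishes unless $x$ has a marked crossing. Its mean is $Jtc_\chi$, and
  \begin{equation}\label{eq:second}
    \int_{\T^d}\Xi^2=\sum_{|h|<J}(J-|h|)\sum_{p\in\Z^d}G(h\alpha-p),
  \end{equation}
  where
  \[
    G(a,b):=\int\chi(z)\chi(z+a)\max\bigl(0,\,t-|g_-(z+a)-g_-(z)-b|\bigr)\,\mathrm{d}z\leq t\,A^-_t(a,b).
  \]
  Fix $0<\rho\leq\sigma$. By \eqref{eq:near}, the terms of \eqref{eq:second} with $|h\alpha-p|\leq\rho$ contribute
  $\mathrm{O}(K+K^2(\rho+\epsilon_N))$.

  For $a\neq0$, the $C^1$ function $z\mapsto g_-(z+a)-g_-(z)$ has no critical point on $U\cap(U-a)$. It therefore maps the
  measure $\chi(z)\chi(z+a)\,\mathrm{d}z$ to a measure on $\R$ with a density $\mu(a,b)$, which is jointly continuous by the
  implicit function theorem. As $\mu(a,b)=0$ for $|b|>\kappa|a|$, the function $\mu$ extends continuously to
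  $\R^d\setminus\{0\}$. It has bounded support and integral $c_\chi^2$, and
  \[
    t^{-2}G(a,b)=\int_{-1}^1(1-|s|)\,\mu(a,b+ts)\,\mathrm{d}s\to\mu(a,b)
  \]
  uniformly for $|(a,b)|\geq\rho$ as $N\to\infty$. Multiply $\mu$ by a continuous cutoff with values in $[0,1]$ that vanishes
  near the origin and equals one for $|v|\geq\rho$, and apply the Kronecker--Weyl theorem to the periodization of the
  product. It follows that the remaining terms of \eqref{eq:second} contribute at most $(Jt)^2(c_\chi^2+\mathrm{o}(1))$.

  So the variance of $\Xi$ is $\mathrm{O}(K+K^2\rho)+\mathrm{o}(1)$, whereas its mean is $\asymp K$. As $\rho$ is arbitrary,
  Chebyshev's inequality gives
  \[
    \limsup_{N\to\infty}\meas\{\Xi=0\}\ll1/K.
  \]
  We fix $K$ so large that the left hand side is less than $\varepsilon/2$.

  Now put $t':=K/(IN)$, where $I\geq K$. Call a marked crossing $(j,p,s)$ \emph{crowded} if there is a different crossing
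  $(j',p',s')$ with $|j'-j|<N$ and $|s'-s|\leq t'$. In this case $v:=(j'-j)\alpha-(p'-p)$ belongs to $P$, and the point
  $z$ of the marked crossing lies in the set measured by $A^+_{t'}(v)$, or else $v\neq0$ and it lies in the set measured by
  $A^-_{t'}(v)$. By \eqref{eq:all}, these $z$ form a set of measure $\mathrm{O}((K/I)^{1/2})$. The $x$ with a crowded crossing
  thus have measure
  \[
    \ll J\cdot\frac{K}{N}\cdot(K/I)^{1/2}\ll K^{3/2}I^{-1/2},
  \]
  which is less than $\varepsilon/2$ for a suitable $I$.

  Every remaining $x$ has a marked crossing $(j,p,s)$ that is not crowded. Apart from a null set of $x$, we have
  $it'<s<(i+1)t'$ for some $0\leq i<I$. As $s'$ runs from $it'$ to $(i+1)t'$, the point $x+j\alpha-p+s'\nu$ enters $C$ from
  below, and there is no other crossing with $|j'-j|<N$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:overlap}]
  The derivative of $g_-(z+a)-g_-(z)$ in the direction $a/|a|$ is at least $c_0|a|$. Integrating along lines parallel to
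  $a$, we get $A^-_t(v)\ll t/|a|$. If $A^-_t(v)>0$ and $|a|\leq\sigma$, then
  \begin{equation}\label{eq:tangent}
    |b|\leq\kappa|a|+t.
  \end{equation}
  Together with $|v|\leq\Delta$, this shows that $A^-_t(v)\ll\min(1,t/|v|)$ in all cases. By \eqref{eq:tangent}, a vector that
  contributes to \eqref{eq:near} is either flat or of length at most $t/\kappa$. Hence \eqref{eq:near} follows from
  Lemma~\ref{le:flat}. There are $\mathrm{O}(N)$ vectors in $P$ with $|v|\leq\Delta$. Taking $\rho=\sigma$, we see that the
  first sum in \eqref{eq:all} is $\mathrm{O}(Nt)$.

  For the second sum we consider
  \[
    F_a(z):=g_-(z)-g_+(z+a)
  \]
  on the compact convex set $U\cap(D-a)$, which we may assume to have interior points. We must measure the set where
  $|F_a+b|\leq t$. Along any ray that starts at the minimum point of $F_a$ and enters the interior, the derivative of $F_a$ at
  distance $s$ is at least $2c_0s$.

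  If $d\geq3$, we use polar coordinates about the minimum point. On each ray
  $s^{d-2}\,\mathrm{d}s\ll s\,\mathrm{d}s\ll\mathrm{d}F_a$. Hence $A^+_t(v)\ll t$, and we are done.

  Let $d=2$, and put $a_0:=z_+-z_-$. If $|a-a_0|>\sigma_1$, then $|z+a-z_+|\geq\sigma_1/2$ for $z\in U$. Therefore
  $|F_a'|\geq c_0\sigma_1/4$, and again $A^+_t(v)\ll t$. If $|a-a_0|\leq\sigma_1$, then $F_a$ is defined on all of $U$, and
  \[
    \zeta(a):=-\min_{z\in U}F_a(z)
  \]
  has Lipschitz constant at most $\kappa$, because this holds for each function $a\mapsto F_a(z)$. We extend $\zeta$ to $\R$
  with the same constant. At distance $s$ from the minimum point, convexity gives
  \[
    F_a+\zeta(a)\leq s|F_a'|\leq|F_a'|^2/(2c_0).
  \]
  Substituting $y=F_a(z)+\zeta(a)$ on each side of the minimum point, we obtain
  \[
    A^+_t(v)\ll\int_{y>0,\ |y+b-\zeta(a)|\leq t}y^{-1/2}\,\mathrm{d}y\ll t\,\bigl(t+|b-\zeta(a)|\bigr)^{-1/2}.
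  \]
  Lemma~\ref{le:curve} now yields \eqref{eq:all}.
\end{proof}

\section{Ergodicity of the Cylinder Flow}\label{se:ergodic}

It remains to use Propositions~\ref{pr:returns} and~\ref{pr:cross} at the same scale. This is the only purpose of
condition \eqref{eq:dioph}.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
  By Lemma~\ref{le:scales}, there is a sequence of $\ell\in\mathcal{L}$ along which $N:=2^{\ell+2}$ satisfies
  $Nr(N)\to\infty$. We pass to a subsequence to which Proposition~\ref{pr:cross} applies. Let $c$ be as in
  Proposition~\ref{pr:returns}, put $\varepsilon:=c/6$, and fix the corresponding $K$ and $I$.

  It suffices to treat a bounded invariant function $\Psi$. Convolution in $u$ with a smooth function of compact support
  preserves invariance, and $\Psi$ has period one if all these convolutions do. We may thus assume that the functions
  $\Psi_x:=\Psi(x,\cdot)$ are uniformly bounded and uniformly Lipschitz, and that for almost all $x$
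  \begin{equation}\label{eq:invariant}
    \Psi_x(u)=\Psi_{x+n\alpha}(u+S_n(x)), \qquad u\in\R,\quad n\in\Z.
  \end{equation}
  We use the norm
  \[
    |F|_*:=\sup_{u\in\R}2^{-|u|}|F(u)|.
  \]
  A shift of the argument by $y$ increases it by a factor of at most $2^{|y|}$. The map $x\mapsto\Psi_x$ is measurable and takes
  its values in a compact set for this norm.

  By \eqref{eq:invariant}, the set of $x$ for which $\Psi_x$ has period one is invariant under translation by $\alpha$, so its
  measure is zero or one. Suppose it is zero. Then there is $\gamma>0$ such that
  \begin{equation}\label{eq:aperiodic}
    |\Psi_x(\cdot+1)-\Psi_x|_*>\gamma \qquad\text{and}\qquad |\Psi_x(\cdot-1)-\Psi_x|_*>\gamma
  \end{equation}
  outside a set of measure $\varepsilon$. By \eqref{eq:bv} and Markov's inequality, there is $B$, independent of $N$, such that
  \begin{equation}\label{eq:bounded}
    \sum_{i=0}^I\ \sum_{|j|\leq N}|f(x_i+j\alpha)-f(x+j\alpha)|\leq B
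  \end{equation}
  outside a set of measure $\varepsilon$. Put $\tau:=\gamma/(3+2^{B+2})$ and
  \[
    E:=\bigl\{x : |\Psi_{x_i}-\Psi_x|_*>\tau\text{ for some }0\leq i\leq I\bigr\}.
  \]
  Since $I$ is fixed and $|x_i-x|\leq K/N$, Lusin's theorem shows that $\meas(E)\leq\varepsilon$ for large $N$.

  Apply Proposition~\ref{pr:returns} to this set $E$. As $5\varepsilon<c$, we find $x\notin E$ and an integer $n$ with
  \[
    N/4<|n|\leq N/2, \qquad |S_n(x)|<1, \qquad y:=x+n\alpha\notin E,
  \]
  such that \eqref{eq:aperiodic} and \eqref{eq:bounded} hold at $x$, the identity \eqref{eq:invariant} holds at every $x_i$, and
  the conclusion of Proposition~\ref{pr:cross} holds at both $x$ and $x-(N/4)\alpha$. We use that conclusion at the first point
  if $n>0$, and at the second if $n<0$. In either case there is $i$ with
  \[
    S_n(x_{i+1})=S_n(x_i)\pm1,
  \]
  and $\beta:=S_n(x_{i+1})$ satisfies $|\beta|\leq B+1$ by \eqref{eq:bounded}. With $y_i=x_i+n\alpha$, the identity
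  \eqref{eq:invariant} reads
  \[
    \Psi_{x_i}(u\pm1)=\Psi_{y_i}(u+\beta) \qquad\text{and}\qquad \Psi_{x_{i+1}}(u)=\Psi_{y_{i+1}}(u+\beta).
  \]
  Since neither $x$ nor $y$ lies in $E$, we conclude that
  \begin{align*}
    |\Psi_x(\cdot\pm1)-\Psi_x|_*
    &\leq2|\Psi_x-\Psi_{x_i}|_*+2^{B+1}|\Psi_{y_i}-\Psi_{y_{i+1}}|_*+|\Psi_{x_{i+1}}-\Psi_x|_* \\
    &\leq(3+2^{B+2})\tau=\gamma.
  \end{align*}
  This contradicts \eqref{eq:aperiodic} and proves the first assertion.

  If $V$ is irrational, then $\Gamma=\R$. By what we have shown, and because $f$ has integer values, the invariant functions
  of $T$ are exactly those of the translation by $(\alpha,-V)$ on $\T^{d+1}$. That translation is ergodic if and only if
  $1,\alpha_1,\dots,\alpha_d,V$ are linearly independent over $\Q$.

  If $V$ is rational with reduced denominator $q$, then $\Gamma=q^{-1}\Z$. An invariant function $\Psi$ on $\T^d\times\Gamma$
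  gives the invariant function $\Psi(x,\lfloor qu\rfloor/q)$ on $\T^d\times\R$, and hence has period one. It thus comes from an
  invariant function of the translation by $(\alpha,-V)$ on $\T^d\times(\Gamma/\Z)$. No nontrivial character of this group is
  invariant, so $\Psi$ is constant.
\end{proof}

\section{The Number of Visits Modulo $m$}\label{se:mod}

Modulo an integer the size of the discrepancy plays no role, and we are free to choose the scale. Theorem~\ref{thm:mod}
follows from the next proposition with $\beta=0$ and $\lambda=1/m,\dots,(m-1)/m$, by the orthogonality of the characters of
$\Z/m\Z$. We do not assume \eqref{eq:dioph} here.

\begin{proposition}
  Let $\lambda\in\R\setminus\Z$ and $\beta\in\R$. Then, uniformly in $x$,
  \[
    \lim_{M\to\infty}\frac1M\sum_{0\leq n<M}\exp\bigl(2\pi\mathrm{i}(\lambda f_n(x)+\beta n)\bigr)=0.
  \]
\end{proposition}
\begin{proof}
  The $n$th term of the sum is $(\mathcal{U}^n1)(x)$, where $\mathcal{U}$ is the unitary operator
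  \[
    (\mathcal{U}g)(x):=\exp\bigl(2\pi\mathrm{i}(\lambda f(x)+\beta)\bigr)\,g(x+\alpha)
  \]
  on $L^2(\T^d)$. Suppose that $\mathcal{U}g=g$ for some $g\neq0$. Then $|g|$ is constant, say $|g|=1$. By
  Lemma~\ref{le:scales} there is a sequence with $Nr(N)\to\infty$, and we apply Proposition~\ref{pr:cross} to a subsequence, with
  $\varepsilon=1/2$. For all $x$ in a set of measure at least $1/2$ there is $i<I$ with $f_N(x_{i+1})=f_N(x_i)+1$. Since
  $\mathcal{U}^Ng=g$, this gives
  \[
    \frac{g(x_{i+1})}{g(x_i)}=\exp(2\pi\mathrm{i}\lambda)\,\frac{g(x_{i+1}+N\alpha)}{g(x_i+N\alpha)}.
  \]
  For each of the finitely many $i$, both quotients tend to one in measure as $N\to\infty$. This is impossible, because
  $\lambda\notin\Z$.

  By the mean ergodic theorem, the functions $a_H:=H^{-1}\sum_{0\leq n<H}\mathcal{U}^n1$ therefore tend to zero in $L^2$. The
  passage to uniform convergence is standard (compare~\cite{Fu61}). We have
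  \[
    \Bigl|\frac1M\sum_{0\leq n<M}(\mathcal{U}^n1)(x)\Bigr|\leq\frac1M\sum_{0\leq n<M}|a_H(x+n\alpha)|+\frac{2H}{M}.
  \]
  The function $|a_H|$ is Riemann integrable, as $\partial C$ is a null set. By the Kronecker--Weyl theorem the right hand side
  converges to $\int|a_H|$, uniformly in $x$, and this limit is arbitrarily small for large $H$.
\end{proof}

\section{Conclusion}

Some hypothesis on the shape of $C$ is necessary in Theorem~\ref{thm:ergodic}. A parallelotope spanned by vectors from
$\Z\alpha+\Z^d$ has bounded discrepancy~\cite{GL15}. Its cocycle is then a coboundary, and the first assertion of the theorem
fails for it, whatever the Diophantine properties of $\alpha$.

On the other hand, we expect that \eqref{eq:dioph} is not needed for ovals. Proposition~\ref{pr:returns} holds for every
$\alpha$, and for every $\alpha$ there are scales at which Proposition~\ref{pr:cross} applies. The difficulty is to make the two
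sets of scales meet. If $q\|q\alpha\|$ is very small, then for $N$ between $q$ and $1/\|q\alpha\|$ the first $N$ points of an orbit
form $q$ tight clusters, whose members cross the boundary of $C$ almost simultaneously. We cannot exclude that all the scales
furnished by Proposition~\ref{pr:returns} fall into such ranges. The ergodicity of $T$ for these vectors is left open, even for
the disc.

\end{document}
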